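\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ue}{\mathrm e}
\newcommand{\ui}{\mathrm i}
\newcommand{\mS}{\mathfrak S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\bV}{\mathbf V}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Sharp heat-trace asymptotics for Schr\"odinger operators with integrable potentials on metric graphs}
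\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the (regularised) heat trace of a Schr\"odinger operator on a finite metric graph, compact or not, assuming only that the potential is integrable. For every $s>-1$ we characterise the potentials for which the small-time expansion holds with remainder $O(t^{s+3/2})$ under all self-adjoint vertex conditions. They are those with $s$ derivatives in $L^2$ on the edges and a weak Taylor expansion to order $2s+1$ at the edge ends. Given the second property, a single heat trace decides the first. Without it this fails completely: any integrable potential can be changed near one reflecting edge end so that its heat trace is that of the Laplacian, up to an exponentially small error. All coefficients of the expansion are given by an explicit generating function.
\end{abstract}

\noindent{\small\textbf{Keywords:} Quantum graph, Schr\"odinger operator, heat trace, perturbation determinant, regularity of potentials}\\
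{\small\textbf{Mathematics Subject Classification:} 81Q35; 34B45; 58J50; 34L25}

\section{Introduction}

A Schr\"odinger operator $H=-\Delta+V$ on a metric graph acts as a Sturm--Liouville operator on each edge, the edges being coupled through conditions in the vertices. Such quantum graphs model waves in thin branched structures and serve as a testing ground for spectral geometry, see \cite{BK}. As on a manifold, a basic way of extracting information from the spectrum is to expand the trace of $\ue^{-tH}$ for small $t$.

When $V=0$ this expansion follows from exact trace formulae \cite{Roth,KPS,BE}. With a potential, it was obtained in \cite{Ru} for compact graphs under restrictions on $V$ in the vertices. Bolte, Egger and Rueckriemen \cite[Theorem 8.3]{BER} then proved a complete expansion in powers of $\sqrt t$ for general self-adjoint vertex conditions, and computed five coefficients. Their potentials are smooth on each edge and compactly supported. Closely related are the spectral determinants in \cite{HKT}, the high-energy expansion for smooth decaying potentials on Kirchhoff star graphs in \cite{DS}, and the trace formulae for $C^M$ potentials and $\delta$-couplings in \cite{EK}. These works assume regularity and deduce an expansion.

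In the absence of a boundary a converse is known. Smith and Zworski \cite{SZ} showed that a bounded, compactly supported potential on $\R^n$ lies in the Sobolev space $H^m$ if and only if its heat trace has an expansion of the corresponding length. Smith \cite{Sm} extended this to complete manifolds; see also \cite{CR}. Vertices create a new difficulty. The term of the heat trace that is linear in $V$ no longer has an expansion automatically, and it can cancel the quadratic term that detects regularity. Indeed, on an interval there are non-smooth potentials with the Dirichlet spectrum of $V=0$ \cite{PT}.

In this paper we replace the hypotheses of \cite{BER} by conditions that are necessary and sufficient. Let $V$ be integrable and $s>-1$. The heat traces for all vertex conditions have the expected expansion, with remainder $O(t^{s+3/2})$, if and only if
\begin{itemize}
\item on each edge $V$ lies in $H^s$ (for integer $s$) or in the Besov space $B^s_{2,\infty}$ (otherwise);
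\item at each edge end $\int_0^\delta (V(x)-p(x))\ue^{-x^2/t}\ud x=O(t^{s+1})$ for a polynomial $p$.
\end{itemize}
No other range of $s$ is of interest, since a remainder $O(t^{1/2})$ holds for every integrable $V$. Once the second condition holds, the expansion for any \emph{one} choice of vertex conditions implies the first. One would like to drop the second condition from this last statement, as is possible on the line. We show that one cannot, and that near a reflecting edge end the irregularities of an arbitrary integrable potential can be hidden from all orders of the expansion.

Several ingredients come from earlier work. Detecting regularity through the sign of the quadratic term, and distributing derivatives in the higher terms, are ideas of \cite{SZ}. Perturbation determinants on the line were used to control Sobolev and Besov norms in \cite{KT,KVZ}. Writing spectral functions as Laplace transforms, as we do in the last section, follows Simon \cite{Si}. The main new work concerns the vertices.

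Section~\ref{sec:QG} fixes the operators and the classes of potentials. In Section~\ref{sec:res} the heat trace is expressed through a determinant, which is expanded for smooth potentials in Section~\ref{sec:smooth}. Section~\ref{sec:quad} treats the quadratic term for integrable potentials, and Section~\ref{sec:glue} separates the contributions of edges and vertices at higher orders. Our main result, Theorem~\ref{main}, is proved in Section~\ref{sec:heat}. Section~\ref{sec:hide} contains the construction of hidden potentials, Theorem~\ref{hide}.

\section{Quantum graphs}\label{sec:QG}

Let $\Gamma$ be a metric graph with finitely many edges. An internal edge $e$ is an interval $[0,l_e]$, and each of the $E_\ex$ external edges is a half-line, with $l_e=\infty$. The total length of the internal edges is $\cL$. We label the edge ends by $j=1,\dots,E$ and write $f_j(x)$ for the value of a function $f$ at distance $x$ from the end $j$. Thus derivatives at an end point into the edge. We fix $\delta>0$ such that all edges are longer than $3\delta$. Function spaces on $\Gamma$ are direct sums over the edges, and $f1_e$ denotes the restriction of $f$ to $e$, extended by zero to $\R$. All potentials are real.

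Self-adjoint vertex conditions have the form \cite{Ku}
\begin{equation}
(P+L)\underline\psi+Q\underline\psi'=0,\qquad \underline\psi=(\psi_j(0))_j,\quad \underline\psi'=(\psi_j'(0))_j,
\end{equation}
where $P$ is an orthogonal projector on $\C^E$, $Q=1-P$, and $L=QLQ$ is self-adjoint. They need not be local. We call them \emph{decoupled} if $P$ is diagonal and $L=0$, so that each end carries a Dirichlet or a Neumann condition. For $V\in L^1(\Gamma)$ the operator $H_V=-\Delta+V$ is defined by the closed semibounded form
\[
\int_\Gamma\bigl(|\psi'|^2+V|\psi|^2\bigr)-\langle\underline\psi,L\underline\psi\rangle,\qquad \psi\in H^1(\Gamma),\quad P\underline\psi=0 .
\]
The vertex scattering matrix of $H_0$ at energy $-\kappa^2$ is
\begin{equation}\label{Smat}
\mS(\kappa)=\mS_\infty+2L(\kappa-L)^{-1},\qquad \mS_\infty=1-2P .
\end{equation}
Let $-\Delta_D$ be the Dirichlet Laplacian on the external edges, and $J$ the embedding of their $L^2$-space into $L^2(\Gamma)$. As in \cite{BER} we consider the regularised heat trace
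\begin{equation}
Z_V(t)=\tr\bigl(\ue^{-tH_V}-J\ue^{t\Delta_D}J^*\bigr).
\end{equation}
Using the Neumann Laplacian instead lowers $Z_V$ by the constant $E_\ex/2$.

\begin{defn}
Let $s>-1$ and write $s=m+\vartheta$ with an integer $m\ge-1$ and $0<\vartheta\le1$. For an interval $I$, the space $\Lambda^s(I)$ consists of those $f\in L^1(I)$, with $f\in H^m(I)$ if $m\geq0$, for which
\[
\|\nabla_hf^{(m)}\|_{L^2(I\cap(I-h))}=O(h^\vartheta),\qquad h\to0^+ .
\]
Here $\nabla_hg=g(\cdot+h)-g$, and $f^{(-1)}$ is a primitive of $f$.
\end{defn}

This is $L^1\cap H^s$ for integer $s$, and $L^1\cap B^s_{2,\infty}$ otherwise. It is all of $L^1$ for $s\le-\frac12$, and consists of bounded functions for $s>\frac12$. On the line, with the unitary Fourier transform $\mathcal F$, we put
\begin{equation}\label{rho}
\rho_m[f](\kappa)=\int_\R\frac{\xi^{2m+2}|\mathcal Ff(\xi)|^2}{\xi^2+4\kappa^2}\ud\xi
=\kappa\int_0^\infty\ue^{-2\kappa h}\|\nabla_hf^{(m)}\|_2^2\ud h .
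\end{equation}
Since also $\|\nabla_hf^{(m)}\|_2^2\le C\rho_m[f](1/h)$, a function $f\in L^1(\R)$, lying in $H^m$ if $m\ge0$, satisfies
\begin{equation}\label{rhochar}
f\in\Lambda^s(\R)\quad\Longleftrightarrow\quad\rho_m[f](\kappa)=O(\kappa^{-2\vartheta}),\quad\kappa\to+\infty .
\end{equation}

\begin{defn}
Let $V\in L^1(\Gamma)$ and let $p_1,\dots,p_E$ be real polynomials. We consider the conditions
\begin{gather}
V\in\Lambda^s(\Gamma),\tag{R$_s$}\\
\int_0^\delta\bigl(V_j(x)-p_j(x)\bigr)\ue^{-x^2/t}\ud x=O(t^{s+1}),\qquad t\to0^+,\quad j=1,\dots,E.\tag{T$_s$}
\end{gather}
\end{defn}

Condition (T$_s$) determines the terms of $p_j$ of degree less than $2s+1$, and does not involve the others. It holds when $\int_0^h|V_j-p_j|=O(h^{2s+2})$, and in particular when $V$ is smooth near the edge ends. It does not follow from (R$_s$): for non-integer $a>0$ the function $x^a$ satisfies (R$_s$) near an end when $s<a+\frac12$, but (T$_s$) only when $s\le\frac{a-1}2$.

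\section{Resolvents and determinants}\label{sec:res}

Let $S_\theta=\{\kappa\in\C;\ |\arg\kappa|\le\theta,\ |\kappa|\ge R\}$, with $R$ as large as needed. We say that an estimate holds \emph{in all sectors} if it holds in $S_\theta$ for every $\theta<\pi/2$, \emph{in narrow sectors} if it holds for every $\theta<\pi/4$, and \emph{in a wide sector} if it holds for some $\theta>\pi/4$. For $F$ holomorphic and polynomially bounded in a wide sector $S_\theta$ we set
\begin{equation}
\cH F(t)=-\frac t{2\pi\ui}\int_\gamma\ue^{\lambda t}F(\sqrt\lambda)\ud\lambda ,
\end{equation}
where $\gamma$ is the boundary of $\{\kappa^2;\ \kappa\in S_\theta\}$, oriented upwards. Standard Laplace transforms give $\cH1=0$ and
\begin{equation}\label{table}
\cH\log\kappa=\frac12,\qquad\cH\kappa^{-n}=-\frac{t^{n/2}}{\Gamma(n/2)},\qquad\cH\frac{\ue^{-2\kappa x}}\kappa=-\sqrt{\frac t\pi}\,\ue^{-x^2/t}.
\end{equation}

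\begin{lemma}\label{transfer}
Let $F$ be holomorphic and $O(\kappa^{-1})$ in all sectors, and let $a\ge1$.
\begin{itemize}
\item[(i)] If $F=O(\kappa^{-a})$ in a wide sector, then $\cH F=O(t^{a/2})$ as $t\to0^+$.
\item[(ii)] If $\cH F=O(t^{a/2})$, then $F=O(\kappa^{-a})$ in narrow sectors and $F=O(\kappa^{-a+1/2})$ in a wide sector.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), move the circular part of $\gamma$ to $|\lambda|=1/t$ and rescale $\lambda$. For (ii), the theorems of Fubini and Cauchy give $F(\kappa)=-\int_0^\infty\ue^{-\kappa^2t}\cH F(t)\,t^{-1}\ud t$ when $\re\kappa^2$ is large. This proves the first bound.

Now let $\theta_1<\pi/4$ and $b=a/(\pi/3-\theta_1)$. On the half-strip $\theta_1\le\im z\le\pi/3$, $\re z\ge\log R$, the function $F(\ue^z)\exp\bigl(az+\frac{\ui b}2(z-\ui\theta_1)^2\bigr)$ has modulus $|F(\kappa)||\kappa|^{a-b(\arg\kappa-\theta_1)}$, where $\kappa=\ue^z$. It is bounded on the boundary and grows at most exponentially, so it is bounded by the Phragm\'en--Lindel\"of theorem. The same argument applies below the real axis. It remains to choose $\theta_1<\pi/4<\theta$ with $b(\theta-\theta_1)\le\frac12$.
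\end{proof}

Consider the equation $-u''+Vu+\kappa^2u=0$ on an edge $e$. If $e$ is internal, let $d_e=u(l_e)$ for the solution with $u(0)=0$, $u'(0)=1$. If $e$ is external, let $d_e=u(0)$ for the solution with $u\sim\ue^{-\kappa x}$ at infinity. For an end $j$ of $e$ let $u_j$ be the solution with $u_j(0)=1$ that vanishes at the other end of $e$, or at infinity. The Dirichlet-to-Neumann matrix $M(\kappa)$ has diagonal entries $M_j=-u_j'(0)$. Its entry between the two ends of an internal edge is $-1/d_e$, and all other entries vanish. The usual Volterra iteration gives, in all sectors,
\begin{equation}\label{volterra}
M_j=\kappa+O(1),\qquad|u_j(x)|\le C\ue^{-x\re\kappa},\qquad d_e=\bigl(1+O(\kappa^{-1})\bigr)\cdot\begin{cases}\ue^{\kappa l_e}/(2\kappa),&l_e<\infty,\\1,&l_e=\infty .\end{cases}
\end{equation}
Writing $\det_QA$ for the determinant of $QAQ$ on the range of $Q$, we define
\begin{equation}\label{defF}
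F_V(\kappa)=\sum_e\log d_e(\kappa)+\log{\det}_Q\bigl(M(\kappa)-L\bigr),
\end{equation}
with branches that are real for real $\kappa$. For compact graphs this is essentially the logarithm of the determinant in \cite{HKT}.

We shall use the Jost--Pais formulae, see \cite{GM,Ya}. For an integrable potential on the half-line with a Dirichlet condition, the perturbation determinant at $-\kappa^2$ equals $d_e$. On the line it equals $(f_+f_-'-f_+'f_-)/(2\kappa)$, where $f_\pm\sim\ue^{\mp\kappa x}$ at $\pm\infty$ are the Jost solutions.

\begin{prop}\label{heatF}
For $V\in L^1(\Gamma)$ the operator $\ue^{-tH_V}-J\ue^{t\Delta_D}J^*$ is trace class, and $Z_V=\cH F_V$.
\end{prop}

\begin{proof}
We claim that, with $\lambda=\kappa^2$,
\begin{equation}\label{restrace}
\tr\bigl((H_V+\lambda)^{-1}-J(-\Delta_D+\lambda)^{-1}J^*\bigr)=\partial_\lambda F_V .
\end{equation}
Let $H_V^D$ be the operator with $P=1$. For it the claim follows on internal edges from the Hadamard factorisation of $d_e$, and on external edges from the Jost--Pais formula. For general conditions, the kernel of $(H_V+\lambda)^{-1}-(H_V^D+\lambda)^{-1}$ is $\sum u_i(x)C_{ik}u_k(y)$, where $C$ is the inverse of $Q(M-L)Q$ on the range of $Q$ (Krein's formula). Since $\partial_\lambda M_{ik}=\int u_iu_k$, its trace is $\partial_\lambda\log\det_Q(M-L)$. This proves \eqref{restrace}.

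By the resolvent identity the operator in \eqref{restrace} is polynomially bounded in trace norm on $\gamma$. Multiply it by $\ue^{\lambda t}/(2\pi\ui)$, integrate over $\gamma$, take the trace and integrate by parts.
\end{proof}

The kernel $g$ of $(H_0+\kappa^2)^{-1}$ is given by \cite{KS}, \cite[Theorem 4.2]{BER}:
\begin{equation}\label{free}
2\kappa\,g(x,y)=\delta_{ee'}\ue^{-\kappa|x-y|}+\sum_{i,k}\ue^{-\kappa x_i}\bigl[(1-\mS T)^{-1}\mS\bigr]_{ik}\ue^{-\kappa y_k},\qquad x\in e,\ y\in e'.
\end{equation}
Here $i$ and $k$ run over the ends of $e$ and $e'$, and $x_i,y_k$ are the distances from these ends. The matrix $T(\kappa)$ has the entry $\ue^{-\kappa l_e}$ between the two ends of each internal edge, and is zero otherwise. By \eqref{restrace} and \eqref{volterra}, $F_V-F_0$ is the logarithm of the perturbation determinant of $H_V$ and $H_0$. Hence
\begin{equation}\label{born}
F_V-F_0=\sum_{n=1}^\infty\frac{(-1)^{n-1}}n\tau_n[V],\qquad\tau_n[V]=\int_{\Gamma^n}\prod_{i=1}^nV(x^{i})g(x^{i},x^{i+1})\ud x^1\cdots\ud x^n,
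\end{equation}
with $x^{n+1}=x^1$. In all sectors $|\tau_n[V]|\le(C\|V\|_1/|\kappa|)^n$. With the notation $\hat f_j(\kappa)=\int_0^\delta f_j(x)\ue^{-2\kappa x}\ud x$ we obtain, in all sectors,
\begin{equation}\label{born2}
F_V-F_0=\frac1{2\kappa}\int_\Gamma V+\frac1{2\kappa}\sum_j\mS_{jj}(\kappa)\hat V_j(\kappa)-\frac12\tau_2[V]+O(\kappa^{-3}).
\end{equation}

\section{Asymptotics for smooth potentials}\label{sec:smooth}

The formal solution of the Riccati equation $\mu^2-\mu'=\kappa^2+V$ is
\begin{equation}
\mu(x,\kappa)=\kappa+\sum_{n\ge1}\frac{\sigma_n(x)}{(2\kappa)^n},\qquad\sigma_1=V,\quad\sigma_{n+1}=\sigma_n'-\sum_{i=1}^{n-1}\sigma_i\sigma_{n-i}.
\end{equation}
Let $\omega(x,\kappa)=\frac12(\mu(x,\kappa)-\mu(x,-\kappa))$ be its odd part, which does not depend on the orientation of the edge. Subtracting the equations for $\pm\kappa$ gives $\mu-\omega=\omega'/(2\omega)$.

\begin{defn}\label{coeff}
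Let $p_1,\dots,p_E$ be polynomials or formal power series, and let $\mu_j,\omega_j$ be the values of $\mu,\omega$ at $x=0$ for the potential $p_j$. The \emph{vertex coefficients} $v_n$ are defined by
\begin{equation}\label{gen}
\sum_{n\ge1}v_n\kappa^{-n}=\log{\det}_Q\Bigl(\frac{\diag(\mu_j)-L}\kappa\Bigr)-\frac12\sum_j\log\frac{\omega_j}\kappa .
\end{equation}
The \emph{edge coefficients} are $I_n[V]=2^{-n}\int_\Gamma\sigma_n$ for odd $n$, and $I_n[V]=0$ for even $n$. If $n=2k+3$ and $V$ is only in $L^1\cap H^k$, we first integrate by parts until no derivative of order above $k$ remains, and evaluate the boundary terms on the $p_j$.
\end{defn}

Thus $I_1[V]=\frac12\int V$ and $I_3[V]=-\frac18\bigl(\int V^2+\sum_jp_j'(0)\bigr)$. The coefficient $v_n$ involves derivatives of the $p_j$ of order at most $n-2$. For fixed $p_j$ the functional $I_{2k+3}$ is continuous on $L^1\cap H^k$, because its non-linear monomials contain at most $2k$ derivatives in total.

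\begin{prop}\label{smooth}
Let $V$ be smooth on each closed edge and compactly supported, with Taylor series $p_j$ at the ends. Then in all sectors
\[
F_V\sim\cL\kappa+\tfrac12(\tr\mS_\infty+E_\ex)\log\kappa+\mathrm{const}+\sum_{n\ge1}(v_n+I_n[V])\kappa^{-n}.
\]
\end{prop}

\begin{proof}
Extend $V$ from an edge to a function in $C_0^\infty(\R)$. We use the classical WKB expansions \cite{Fe,Ya}: in all sectors and uniformly in $x$, the Jost solutions satisfy $\mu_+:=-f_+'/f_+\sim\mu(x,\kappa)$ and $\mu_-:=f_-'/f_-\sim-\mu(x,-\kappa)$. On an external edge $\log d_e=\int_0^\infty(\mu_+-\kappa)$. On an internal edge $\log d_e=\int_0^{l_e}\mu_--\log(\mu_++\mu_-)(0)$, up to an exponentially small error. With $\mu_\pm\sim\omega\pm\omega'/(2\omega)$ we find, respectively,
\[
\log d_e\sim\int_0^\infty(\omega-\kappa)-\frac12\log\frac{\omega(0)}\kappa,\qquad
\log d_e\sim\int_0^{l_e}\omega-\frac12\log\bigl(4\omega(0)\omega(l_e)\bigr).
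\]
Moreover $M\sim\diag(\mu_j)$. Insert these expansions in \eqref{defF}. The coefficient of $\log\kappa$ is $\tr Q-\frac12(E-E_\ex)=\frac12(\tr\mS_\infty+E_\ex)$.
\end{proof}

From here to the end of Section~\ref{sec:heat} we fix $V\in L^1(\Gamma)$ and polynomials $p_j$. We choose a smooth, compactly supported potential $V^0$ with $V^0_j=p_j$ on $[0,\delta]$, and set
\begin{equation}
U=V-V^0,\qquad D=F_V-F_{V^0}.
\end{equation}
By \eqref{volterra}, $D=O(\kappa^{-1})$ in all sectors. By \eqref{table},
\begin{equation}\label{Tequiv}
(\mathrm T_s)\quad\Longleftrightarrow\quad\cH(\kappa^{-1}\hat U_j)=O(t^{s+3/2})\ \text{ for all }j .
\end{equation}
Lemma~\ref{transfer} therefore shows that (T$_s$) implies
\begin{equation}\label{Tcons}
\hat U_j=O(\kappa^{-2s-2})\ \text{ in narrow sectors},\qquad\hat U_j=O(\kappa^{-2s-3/2})\ \text{ in a wide sector}.
\end{equation}

\section{Asymptotics of the quadratic term}\label{sec:quad}

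For $W\in L^1(\R)$ let $\tau_n^\R[W]$ be defined as in \eqref{born}, with $g(x,y)=\ue^{-\kappa|x-y|}/(2\kappa)$. Plancherel's theorem gives $\tau_2^\R[W]=\kappa^{-1}\rho_{-1}[W]$. The next result shows that the vertices do not change the order of this quantity.

\begin{prop}\label{quad}
Let $-1<s\le0$ and fix any vertex conditions. Then $V\in\Lambda^s(\Gamma)$ if and only if $\tau_2[V]=O(\kappa^{-2s-3})$ for real $\kappa\to\infty$. In that case the bound holds in all sectors.
\end{prop}

\begin{proof}
For $s\le-\frac12$ all the assertions hold for every $V\in L^1(\Gamma)$. So let $\vartheta=s+1>\frac12$.

For large real $\kappa$, $\tau_2[V]$ is the squared Hilbert--Schmidt norm of the form $\int V|\psi|^2$ relative to the form of $H_0+\kappa^2$. The latter is uniformly equivalent to $\|\psi'\|^2+\kappa^2\|\psi\|^2$. Restricting to $H^1_0(e)$ does not increase the Hilbert--Schmidt norm. On the other hand, reflection and a cut-off extend functions from $H^1(e)$ to $H^1(\R)$, with bounds uniform in $\kappa$. Hence
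\begin{equation}\label{sandwich}
\tau_2^{D,e}\le\tau_2[V]\le C\kappa^{-1}\sum_{e'}\rho_{-1}[V1_{e'}],
\end{equation}
where $\tau_2^{D,e}$ refers to the edge $e$ with Dirichlet conditions. Since $(H_0+|\kappa|^2)(H_0+\kappa^2)^{-1}$ is bounded in each sector, we also have $|\tau_2[V](\kappa)|\le C\tau_2[V](|\kappa|)$.

Let $Y$ be a primitive of $V$ on an edge of length $l\le\infty$, and consider the estimate
\begin{equation}\label{interior}
\|\nabla_hY\|_{L^2(h,\,l-2h)}=O(h^\vartheta).
\end{equation}
It clearly holds if $V\in\Lambda^s(\Gamma)$. By \eqref{sandwich} and \eqref{rhochar} it suffices to prove that the bound on $\tau_2$ implies \eqref{interior}, and that \eqref{interior} implies $V1_e\in\Lambda^s(\R)$.

The Dirichlet kernel is $\alpha(\min(x,y))\beta(\max(x,y))$, where $\alpha=\sinh\kappa x$, and $\beta$ is the solution vanishing at $l$ with $\alpha'\beta-\alpha\beta'=1$. Put $\psi(x)=\beta(x)^{-2}\int_x^lV\beta^2$. As $(\alpha^2/\beta^2)'=2\alpha/\beta^3$, Fubini's theorem gives
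\[
\tau_2^{D,e}=2\int_0^l\alpha\beta\,\psi^2 .
\]
Let $h=1/\kappa$. On $(h,l-h)$ we have $\alpha\beta\ge c/\kappa$ and $|\beta'/\beta|\le C\kappa$. Integrating $V=-\psi'-2(\beta'/\beta)\psi$ over $(x,x+h)$, we conclude that
\[
\|\nabla_hY\|^2_{L^2(h,\,l-2h)}\le C\|\psi\|^2_{L^2(h,\,l-h)}\le C\kappa\,\tau_2^{D,e}.
\]
This proves the first implication.

Now assume \eqref{interior}, and let $Y(x,h)$ be the mean of $Y$ over $(x,x+h)$. For small $x$ and $h\le x$, the Cauchy--Schwarz inequality gives $|Y(x+h,h)-Y(x,h)|\le Ch^{\vartheta-1/2}$. Since $Y(x,2h)$ is the average of these two means, a dyadic sum yields $|Y(x)-Y(x,h)|\le Ch^{\vartheta-1/2}$. Hence $|Y(2x)-Y(x)|\le Cx^{\vartheta-1/2}$, and a second dyadic sum gives $|Y(x)-Y(0)|\le Cx^{\vartheta-1/2}$. The same holds at the other end. Extend $Y$ to $\R$ by constants. The points omitted in \eqref{interior} then contribute $O(h\cdot h^{2\vartheta-1})$ to $\|\nabla_hY\|^2_{L^2(\R)}$, so $V1_e\in\Lambda^s(\R)$.
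\end{proof}

\section{Asymptotics of the edge and vertex contributions}\label{sec:glue}

For $s>0$ we compare each edge with a line. Let $A[W]=\sum_n(-1)^{n-1}\tau_n^\R[W]/n$ be the logarithm of the perturbation determinant on $\R$.

\begin{lemma}\label{line}
Let $m\ge0$ and $W\in L^1\cap H^m(\R)$. Put $\eta=1$ if $W$ is bounded, as it is when $m\ge1$, and $\eta=\frac34$ otherwise. Then in all sectors
\[
A[W]=\sum_{n\le2m+3,\ n\ \mathrm{odd}}c_n[W]\kappa^{-n}+(-1)^m(2\kappa)^{-2m-3}\rho_m[W](\kappa)+O(\kappa^{-2m-3-2\eta}).
\]
The $c_n$ are real and continuous on $L^1\cap H^m$, and $|\rho_m[W](\kappa)|\le C\rho_m[W](|\kappa|)$.
\end{lemma}

\begin{proof}
We have $\tau_1^\R=(2\kappa)^{-1}\int W$. Expanding $(\xi^2+4\kappa^2)^{-1}$ in \eqref{rho} gives
\[
-\tfrac12\tau_2^\R=\sum_{k=0}^m(-1)^{k+1}(2\kappa)^{-2k-3}\|W^{(k)}\|_2^2+(-1)^m(2\kappa)^{-2m-3}\rho_m[W].
\]
The last assertion follows from $|\xi^2+4\kappa^2|\ge c(\xi^2+4|\kappa|^2)$. For $m=0$, the Hilbert--Schmidt bound $|\tau_n^\R(\kappa)|\le(C\tau_2^\R(|\kappa|))^{n/2}$ shows that the terms with $n\ge3$ sum to $O(\kappa^{-9/2})$.

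Now let $W$ be bounded and $n\ge3$. With $y_1=y_{n+1}=0$ and $\ell(y)=\sum_{i=1}^n|y_{i+1}-y_i|$,
\[
\tau_n^\R=(2\kappa)^{-n}\int_{\R^{n-1}}\ue^{-\kappa\ell(y)}\Phi_n(y)\ud y,\qquad\Phi_n(y)=\int_\R\prod_{i=1}^nW(x+y_i)\ud x .
\]
The function $\Phi_n$ is of class $C^{2m}$, with derivatives bounded by $C^n$. For $m=0$ this is clear. For $m\ge1$ and smooth $W$, a derivative of order at most $2m$ places more than $m$ derivatives on at most one factor. Integration by parts moves the excess to the other factors and produces at most $n^m$ terms. In each term all orders are at most $m$, and at most two of them equal $m$. We estimate two factors, including those of order $m$, in $L^2$ and the others in $L^\infty$. This gives a bound $(C\|W\|_{H^m})^n$, and the general case follows by approximation.

Expand $\Phi_n$ by Taylor's formula with a remainder of order $2m$. We have $|y_i|\le\ell(y)$ and $\int\ue^{-r\ell}\ell^k\ud y\le C_k4^nr^{1-n-k}$ for $r>0$. Terms of odd degree integrate to zero, as $\ell$ is even. Therefore
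\[
\tau_n^\R=\sum_{k<2m,\ k\ \mathrm{even}}c_{n,k}\kappa^{1-2n-k}+O\bigl(C^n|\kappa|^{1-2n-2m}\bigr),\qquad|c_{n,k}|\le C^n .
\]
All the powers are odd. Summing over $n\ge3$ proves the lemma.
\end{proof}

Extend $V^0$ from each edge $e$ to $W_e^0\in C_0^\infty(\R)$, and put $W_e=W_e^0+U1_e$. Quantities belonging to $V^0$ carry a superscript $0$.

\begin{lemma}\label{glue}
In all sectors,
\[
D=\sum_e\bigl(A[W_e]-A[W_e^0]\bigr)+\sum_j\Bigl(\frac{\mS_{\infty,jj}}{2\kappa}+O(\kappa^{-2})\Bigr)(M_j-M_j^0)+O(\kappa^{-\infty}).
\]
\end{lemma}

\begin{proof}
Let $N_j=\kappa+O(1)$ be the Weyl function of $W_e^0$ on the half-line attached to the edge at its end $j$. It does not depend on $U$. Let $M_e$ be the block of $M$ belonging to the ends of $e$. Computing the Wronskian of the Jost solutions of $W_e$ at an end of $e$ gives
\[
\ue^{A[W_e]}=k_e(\kappa)\,d_e\det\bigl(M_e+\diag(N_j)\bigr),
\]
with $k_e$ independent of $U$. The off-diagonal entries of $M$ are exponentially small. By \eqref{defF}, the difference $D-\sum_e(A[W_e]-A[W_e^0])$ therefore equals $\Psi((M_j)_j)-\Psi((M^0_j)_j)+O(\kappa^{-\infty})$, where
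\[
\Psi(z)=\log{\det}_Q(\diag(z_j)-L)-\sum_j\log(z_j+N_j).
\]
When all $z_j=\kappa+O(1)$ we have $\partial_{z_j}\Psi=(Q_{jj}-\frac12)\kappa^{-1}+O(\kappa^{-2})$, and $Q_{jj}-\frac12=\frac12\mS_{\infty,jj}$.
\end{proof}

To apply Lemma~\ref{line} to $W_e$ we need regularity across the edge ends.

\begin{lemma}\label{extend}
If $s>0$ and both {\rm(R$_s$)} and {\rm(T$_s$)} hold, then $U1_e\in\Lambda^s(\R)$ for every edge.
\end{lemma}

\begin{proof}
Write $s=m+\vartheta$ and consider an end $j$. If $m\ge1$, then $U_j$ is a polynomial of degree less than $m$ plus $O(x^{m-1/2})$. Condition (T$_s$) forces this polynomial to vanish. Hence $U1_e\in H^m(\R)$, and it remains to show that $\|U_j^{(m)}\|_{L^2(0,h)}=O(h^\vartheta)$.

Let $f=(\chi U_j)^{(m)}$, with a smooth cut-off $\chi$ supported in $[0,\delta)$ and equal to $1$ near $0$. Then $\|\nabla_zf\|_{L^2(0,\infty)}\le Cz^\vartheta$ for all $z>0$. Let $\varphi$ be obtained from $\ue^{-y^2}$ by applying $\int_y^\infty$ a total of $m$ times. It is positive, decreasing and rapidly decaying. Integration by parts and (T$_s$) give
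\[
h^m\int_0^\infty f(x)\varphi(x/h)\ud x=\int_0^\infty\chi U_j\,\ue^{-x^2/h^2}\ud x=O(h^{2s+2}).
\]
So the mean $\bar f$ of $f$ with weight $\varphi(x/h)$ is $O(h^\vartheta)$. By Jensen's inequality,
\[
\int_0^h|f-\bar f|^2\le\frac Ch\int_0^h\!\!\int_0^\infty|f(x)-f(y)|^2\varphi(y/h)\ud y\ud x\le\frac Ch\int_0^\infty z^{2\vartheta}\varphi\bigl((z/h-1)_+\bigr)\ud z,
\]
which is $O(h^{2\vartheta})$. The claim follows.
\end{proof}

We turn to the Weyl functions, assuming that $U\in L^2(\Gamma)$. Green's identity gives $M_j-M_j^0=\int Uu_ju_j^0$, and $u_j=u_j^0-(H_V^D+\kappa^2)^{-1}Uu_j^0$. Thus
\begin{equation}\label{weyl}
M_j-M_j^0=B_j-X_j,\qquad B_j=\int U(u_j^0)^2,\qquad X_j=\int Uu_j^0\,(H_V^D+\kappa^2)^{-1}(Uu_j^0).
\end{equation}

\begin{lemma}\label{linear}
If $\hat U_j=O(\kappa^{-a})$ in $S_\theta$, then $B_j-\hat U_j=O(\kappa^{-a-2})$ in $S_{\theta'}$ for every $\theta'<\theta$. If $B_j=O(\kappa^{-a})$ in a wide sector, then also $\hat U_j=O(\kappa^{-a})$ in a wide sector.
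\end{lemma}

\begin{proof}
Since $V_j^0$ is a polynomial on $[0,\delta]$, the WKB expansion there reads
\[
u_j^0(x)^2=\ue^{-2\kappa x}\Bigl(1+\sum_{k=1}^{N-1}q_k(x)\kappa^{-k}+O(\kappa^{-N})\Bigr),
\]
where the $q_k$ are polynomials with $q_k(0)=0$. The rest of the edge contributes an exponentially small amount to $B_j$. Hence
\[
B_j=\hat U_j+\sum_{k=1}^{N-1}\kappa^{-k}q_k\bigl(-\tfrac12\partial_\kappa\bigr)\hat U_j+O(\kappa^{-N}),
\]
and Cauchy's estimates prove the first assertion. For the second, start from $\hat U_j=O(1)$ and apply the first assertion finitely many times, shrinking the sector slightly each time.
\end{proof}

The term $\kappa^{-1}X_j$ has, a priori, the same order as the term in Lemma~\ref{line} that detects regularity. The second part of the next lemma shows that under (T$_s$) it can nevertheless be absorbed.

\begin{lemma}\label{absorb}
Let $j$ be an end of $e$, and let $U1_e\in H^m(\R)$ for some $m\ge0$. Write $\rho=\rho_m[U1_e]$.
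\begin{itemize}
\item[(i)] In all sectors, $|X_j|\le C|\kappa|^{-2m-2}\rho(|\kappa|)$.
\item[(ii)] If {\rm(T$_s$)} holds for some $s>0$, then for every $\varepsilon>0$ and all large real $\kappa$,
\[
|X_j|\le\varepsilon\kappa^{-2m-2}\rho(\kappa)+C_\varepsilon\kappa^{-2s-2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $U1_e$ vanishes beyond the end $j$,
\[
\|U_j\|_{L^2(0,h)}\le h^m\|U_j^{(m)}\|_{L^2(0,h)}\le h^m\|\nabla_h(U1_e)^{(m)}\|_2 .
\]
Square this, multiply by $r\ue^{-rh}$ and integrate over $h$. Using \eqref{rho} and $\rho(cr)\le\max(1,c^{-2})\rho(r)$ we obtain
\begin{equation}\label{weighted}
\int U_j(x)^2\ue^{-rx}\ud x\le Cr^{-2m}\rho(r),\qquad r>0.
\end{equation}
Now (i) follows from \eqref{volterra} and $\|(H_V^D+\kappa^2)^{-1}\|=O(\kappa^{-2})$.

For (ii) let $\mathcal K=L^2(\R_+,\ue^{-y}\ud y)$. The map $f\mapsto f\ue^{-y}$, with extension by zero, is compact from $\mathcal K$ to $H^{-1}(\R)$, because $(1-\partial_y^2)^{-1/2}\ue^{-y/2}1_{\R_+}$ is Hilbert--Schmidt. The functions $1,\ue^{-y},\ue^{-2y},\dots$ span a dense subspace of $\mathcal K$. So the norm of this map on the orthogonal complement of the first $n$ of them tends to zero. Hence for each $\varepsilon>0$ there are $n$ and $C_\varepsilon$ such that
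\begin{equation}\label{ehrling}
\|f\ue^{-y}\|_{H^{-1}}^2\le\varepsilon\|f\|_{\mathcal K}^2+C_\varepsilon\sum_{k=1}^n\Bigl|\int_0^\infty f(y)\ue^{-ky}\ud y\Bigr|^2 .
\end{equation}
We take $f(y)=U_j(y/\kappa)$ for $y<\delta\kappa$, and $f=0$ otherwise. By \eqref{weighted}, $\|f\|_{\mathcal K}^2\le C\kappa^{1-2m}\rho(\kappa)$. By \eqref{Tcons}, the integrals in \eqref{ehrling} equal $\kappa\hat U_j(k\kappa/2)=O(\kappa^{-2s-1})$.

For large $\kappa$ we have $H_V^D+\kappa^2\ge\frac12(-\partial_x^2+\kappa^2)$ as forms on $H_0^1(e)\subset H^1(\R)$. Therefore $0\le X_j\le2\|(-\partial_x^2+\kappa^2)^{-1/2}Uu_j^0\|^2_{L^2(\R)}$. On $[0,\delta]$ we have $u_j^0=\ue^{-\kappa x}(1+O(\kappa^{-1}))$, and beyond this interval $u_j^0$ is exponentially small. Rescaling the main term and using \eqref{weighted} for the error, we get
\[
X_j\le C\kappa^{-3}\|f\ue^{-y}\|_{H^{-1}}^2+C\kappa^{-2m-4}\rho(\kappa)+O(\kappa^{-\infty}),
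\]
with $C$ independent of $\varepsilon$. Now \eqref{ehrling} proves (ii).
\end{proof}

\section{Asymptotics of the heat trace}\label{sec:heat}

We can now state and prove our main result.

\begin{theorem}\label{main}
Let $\Gamma$ be a compact or non-compact metric graph, $V\in L^1(\Gamma)$ and $s>-1$. Let $p_1,\dots,p_E$ be real polynomials, with vertex coefficients $v_n$ as in \eqref{gen}. For real numbers $I_n$ that vanish for even $n$, consider the expansion
\begin{equation}
Z_V(t)=\frac{\cL}{\sqrt{4\pi t}}+\frac{\tr\mS_\infty+E_\ex}4-\sum_{1\le n<2s+3}\frac{v_n+I_n}{\Gamma(n/2)}\,t^{n/2}+O(t^{s+3/2}),\qquad t\to0^+.\tag{E$_s$}
\end{equation}
\begin{itemize}
\item[(i)] If {\rm(R$_s$)} and {\rm(T$_s$)} hold, then {\rm(E$_s$)} holds for all self-adjoint vertex conditions, with $I_n=I_n[V]$.
\item[(ii)] If {\rm(T$_s$)} holds, and {\rm(E$_s$)} holds for one choice of vertex conditions and some numbers $I_n$, then {\rm(R$_s$)} holds.
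\item[(iii)] If {\rm(E$_s$)} holds for all decoupled vertex conditions with the same numbers $I_n$, then {\rm(R$_s$)} and {\rm(T$_s$)} hold.
\end{itemize}
\end{theorem}

\begin{proof}
By Propositions~\ref{heatF} and~\ref{smooth}, (E$_s$) is equivalent to
\begin{equation}\label{Eequiv}
\cH(D-\Pi)=O(t^{s+3/2}),\qquad\Pi=\sum_{1\le n<2s+3}(I_n-I_n[V^0])\kappa^{-n}.
\end{equation}
Here $\Pi$ is an odd polynomial in $\kappa^{-1}$. By Lemma~\ref{transfer}, \eqref{Eequiv} implies
\begin{equation}\label{Ereal}
D=\Pi+O(\kappa^{-2s-3})\qquad\text{for real }\kappa .
\end{equation}
By the same lemma and \eqref{Tequiv}, for (i) it suffices to show that, in a wide sector,
\begin{equation}\label{goal}
D=\Pi+\frac1{2\kappa}\sum_j\mS_{\infty,jj}\hat U_j+O(\kappa^{-2s-3}),
\end{equation}
where $\Pi$ is formed with $I_n=I_n[V]$. We write $D^{\mathrm D}$ and $D^{\mathrm N}$ for $D$ with Dirichlet and with Neumann conditions at all ends. We write $D^j$ when only the end $j$ carries a Neumann condition and all others are Dirichlet. Under the hypothesis of (iii), \eqref{Eequiv} gives
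\begin{equation}\label{onend}
\cH(D^j-D^{\mathrm D})=O(t^{s+3/2}).
\end{equation}

\emph{Step 1: the case $s\le0$.} Subtract the formulae \eqref{born2} for $V$ and $V^0$. As $\tau_2[V^0]=O(\kappa^{-3})$ by Proposition~\ref{quad}, we have in all sectors
\begin{equation}\label{low}
D=\frac1{2\kappa}\int_\Gamma U+\frac1{2\kappa}\sum_j\mS_{jj}(\kappa)\hat U_j-\frac12\tau_2[V]+O(\kappa^{-3}).
\end{equation}
In (i), Proposition~\ref{quad}, \eqref{Smat} and \eqref{Tcons} turn this into \eqref{goal}.

In (ii), \eqref{Ereal} and \eqref{Tcons} give $\tau_2[V]=c\kappa^{-1}+O(\kappa^{-2s-3})$ for real $\kappa$. Here $c=0$, since $\tau_2[V]=O(\kappa^{-2})$. Proposition~\ref{quad} yields (R$_s$).

In (iii), the terms $\hat U_j$ cancel in $D^{\mathrm D}+D^{\mathrm N}$. The two quadratic terms are non-negative, so the same argument yields (R$_s$). Proposition~\ref{quad} and \eqref{low} then give $D^j-D^{\mathrm D}=\kappa^{-1}\hat U_j+O(\kappa^{-2s-3})$ in all sectors. Now (T$_s$) follows from \eqref{onend} and \eqref{Tequiv}.

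\emph{Step 2: part (i) for $s=m+\vartheta>0$.} By Lemma~\ref{extend}, $U1_e$ and $W_e$ lie in $\Lambda^s(\R)$. In Lemma~\ref{line} we have $\eta\ge\vartheta$, because $W_e$ is bounded if $\vartheta>\frac12$. With \eqref{rhochar} it follows that in all sectors
\[
\sum_e\bigl(A[W_e]-A[W_e^0]\bigr)=\sum_{n\le2m+3,\ n\ \mathrm{odd}}\ \sum_e\bigl(c_n[W_e]-c_n[W_e^0]\bigr)\kappa^{-n}+O(\kappa^{-2s-3}).
\]
Lemma~\ref{absorb}(i) gives $X_j=O(\kappa^{-2s-2})$. By \eqref{weyl}, \eqref{Tcons} and Lemma~\ref{linear}, in a wide sector
\begin{equation}\label{Mlin}
M_j-M_j^0=\hat U_j+O(\kappa^{-2s-2}),\qquad\hat U_j=O(\kappa^{-2s-3/2}).
\end{equation}
Lemma~\ref{glue} now proves \eqref{goal}, with $\sum_e(c_n[W_e]-c_n[W_e^0])$ in place of $I_n[V]-I_n[V^0]$. By Proposition~\ref{smooth} these two quantities agree when $U$ is smooth and compactly supported in the open edges. Such functions approximate each $U1_e$ in $L^1\cap H^m(\R)$, and both quantities are continuous in this norm. So they agree in general.

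\emph{Step 3: regularity in (ii) and (iii) for $s>0$.} The hypotheses for $s$ imply those for $0$, so $U\in L^2(\Gamma)$ by Step 1. Suppose that $U1_e\in H^k(\R)$ for all $e$, where $0\le k<s$ is an integer. We show that
\begin{equation}\label{induct}
U1_e\in\Lambda^{\min(s,k+1)}(\R)\qquad\text{for all }e .
\end{equation}
Let $\rho=\sum_e\rho_k[U1_e]$, which tends to zero as $\kappa\to\infty$ by dominated convergence. For every $\varepsilon>0$ and large real $\kappa$ we have
\begin{equation}\label{Mbound}
|M_j-M_j^0|\le\varepsilon\kappa^{-2k-2}\rho+C_\varepsilon\kappa^{-2s-2}.
\end{equation}
In case (ii) this follows from \eqref{Tcons} and Lemmas~\ref{linear} and~\ref{absorb}(ii). In case (iii) it follows from \eqref{onend} and Lemma~\ref{transfer}, because $D^j-D^{\mathrm D}=\log(M_j/M_j^0)$ by \eqref{defF}.

Combine \eqref{Ereal} with Lemmas~\ref{line} and~\ref{glue}, noting that $\rho_k[W_e^0]=O(\kappa^{-2})$. For some odd polynomial $\Pi_1$ in $\kappa^{-1}$ we obtain
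\[
\kappa^{-2k-3}\sum_e\rho_k[W_e]=\Pi_1+O\Bigl(\kappa^{-2s-3}+\kappa^{-2k-3-2\eta}+\kappa^{-1}\sum_j|M_j-M_j^0|\Bigr),
\]
where $\eta$ is the smallest of its values for the $W_e$. All terms other than $\Pi_1$ are $o(\kappa^{-2k-3})$. Since $\Pi_1$ is odd, it must be $O(\kappa^{-2k-5})$. Also $\rho\le2\sum_e\rho_k[W_e]+O(\kappa^{-2})$, as $\rho_k$ is a non-negative quadratic form. With \eqref{Mbound} this gives
\[
\rho\le C\varepsilon\rho+C_\varepsilon\kappa^{-2\min(s-k,\eta)},
\]
where $C$ does not depend on $\varepsilon$. Taking $\varepsilon$ small, we get $\rho=O(\kappa^{-2\min(s-k,\eta)})$. By \eqref{rhochar} this proves \eqref{induct} if $k\ge1$, or if $s\le\frac34$. In the remaining case it shows that $U1_e\in\Lambda^{3/4}(\R)\subset L^\infty$, and we repeat the argument with $\eta=1$.

As $\Lambda^{k+1}\subset H^{k+1}$, induction on $k$ yields $U1_e\in\Lambda^s(\R)$, and hence (R$_s$).

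\emph{Step 4: condition {\rm(T$_s$)} in (iii) for $s>0$.} By \eqref{onend} and Lemma~\ref{transfer}, $M_j-M_j^0=O(\kappa^{-2s-3/2})$ in a wide sector. By Step 3 and Lemma~\ref{absorb}(i), $X_j=O(\kappa^{-2s-2})$ in all sectors. Hence $B_j=O(\kappa^{-2s-3/2})$ in a wide sector, and Lemma~\ref{linear} gives \eqref{Mlin}. Consequently
\[
D^j-D^{\mathrm D}=\log(M_j/M_j^0)=\kappa^{-1}\hat U_j+O(\kappa^{-2s-3})
\]
in a wide sector. Now (T$_s$) follows from \eqref{onend}, Lemma~\ref{transfer} and \eqref{Tequiv}.
\end{proof}

Applying the theorem for every $s$ gives the following extension of the expansion in \cite[Theorem 8.3]{BER}, together with its converse.

\begin{cor}
Let $V\in L^1(\Gamma)$. If $V\in H^m(\Gamma)$ for every $m$, then for all self-adjoint vertex conditions
\[
Z_V(t)\sim\frac{\cL}{\sqrt{4\pi t}}+\frac{\tr\mS_\infty+E_\ex}4-\sum_{n=1}^\infty\frac{v_n+I_n}{\Gamma(n/2)}\,t^{n/2},
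\]
where the $p_j$ are the Taylor series of $V$ and $I_n=I_n[V]$. Conversely, suppose that this expansion holds for all decoupled conditions, with fixed real formal series $p_j$ and fixed real $I_n$ vanishing for even $n$. Then $V\in H^m(\Gamma)$ for every $m$, and the $p_j$ are its Taylor series.
\end{cor}

The coefficients are obtained by expanding \eqref{gen}. With $\bV^{(k)}=\diag(p_j^{(k)}(0))$, the first ones are
\begin{align*}
Z_V(t)={}&\frac{\cL}{\sqrt{4\pi t}}+\frac{\tr\mS_\infty+E_\ex}4+\Bigl(\tr L-\frac12\int_\Gamma V\Bigr)\sqrt{\frac t\pi}+\Bigl(\frac12\tr L^2-\frac14\tr\mS_\infty\bV\Bigr)t\\
&+\Bigl(\frac14\int_\Gamma V^2-\frac14\tr\mS_\infty\bV'-\tr L\bV+\frac23\tr L^3\Bigr)\frac{t^{3/2}}{\sqrt\pi}\\
&+\tr\Bigl(\frac{L^4}4-\frac{L^2\bV}2-\frac{L\bV'}4-\frac{\mS_\infty(\bV''-2\bV^2)}{16}-\frac{\bV^2-(\mS_\infty\bV)^2}{32}\Bigr)t^2+O(t^{5/2}).
\end{align*}
By Theorem~\ref{main} this formula holds under (R$_1$) and (T$_1$). For Kirchhoff star graphs it agrees with \cite{DS}. Up to order $t^{3/2}$ it agrees with \cite[Theorem 7.3]{BER}, after reversing the sign of the last term of $b_5$ in the arXiv version.

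\section{Potentials with the heat trace of the Laplacian}\label{sec:hide}

It remains to ask whether (T$_s$) can be dropped from Theorem~\ref{main}(ii). The answer is negative in a strong sense, and we determine exactly for which vertex conditions a potential can be hidden completely.

\begin{theorem}\label{hide}
Fix $\Gamma$ and the vertex conditions.
\begin{itemize}
\item[(i)] Suppose that $\mS_\infty$ or $L$ has a non-zero diagonal entry. Then there is an edge end $j$ with the following property. For every $V\in L^1(\Gamma)$ and $0<r\le\delta$ there are $c>0$ and $\tilde V\in L^1(\Gamma)$, equal to $V$ outside the interval $(0,r)$ at the end $j$, such that
\[
Z_{\tilde V}(t)=Z_0(t)+O(\ue^{-c/t}),\qquad t\to0^+ .
\]
\item[(ii)] Suppose that both diagonals vanish, and let $-1<s\le0$ and $V\in L^1(\Gamma)$. Then $Z_V-Z_0=c\sqrt t+O(t^{s+3/2})$ for some $c\in\R$ if and only if $V\in\Lambda^s(\Gamma)$. In particular, the conclusion of (i) fails.
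\end{itemize}
\end{theorem}

\begin{proof}
In (ii) we have $\mS_{jj}(\kappa)=O(\kappa^{-2})$. The claim follows from \eqref{born2}, Lemma~\ref{transfer} and Proposition~\ref{quad}, as in Step 1 above.

For (i), put $k=0$ and $w_i=\mS_{\infty,ii}$ if the diagonal of $\mS_\infty$ is non-zero. Otherwise put $k=1$ and $w_i=2L_{ii}$. Choose $j$ with $w_j\ne0$.

For small $\varepsilon<r/2$, consider the Banach algebra of Laplace transforms $\int_{[0,\infty)}\ue^{-2\kappa\alpha}\ud\nu(\alpha)$ of complex measures, with norm $\int\ue^{-2\alpha/\varepsilon}\ud|\nu|$. The absolutely continuous measures form a closed ideal. The function $\ue^{-\kappa d}$, $d\geq0$, has norm $\ue^{-d/\varepsilon}$. For fixed real $\lambda$, the function $(\kappa-\lambda)^{-1}$ lies in the ideal and has norm $O(\varepsilon)$. By \eqref{Smat} and \eqref{free}, $2\kappa g(x,y)$ is therefore bounded in the algebra, uniformly in $x$, $y$ and $\varepsilon$. For $W$ in a bounded subset of $L^1(\Gamma)$ the series \eqref{born} shows that $2\kappa(F_W-F_0)$ belongs to the algebra, its $n$-th term having norm at most $C^n\varepsilon^{n-1}$.

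Write $\equiv$ when two measures agree on $[0,\varepsilon)$. This relation is compatible with products, and $\ue^{-\kappa l_e}\equiv0$ for internal edges, so that $T\equiv0$. We claim that, if $\int_\Gamma W=0$,
\begin{equation}\label{amp}
2\kappa(F_W-F_0)\equiv\kappa^{-k}\int_0^\varepsilon\ue^{-2\kappa\alpha}\Bigl(\sum_iw_iW_i(\alpha)+\mathcal N[W](\alpha)-k\,\mathcal N_2[W](\alpha)\Bigr)\ud\alpha .
\end{equation}
Here $\mathcal N[W]\in L^1(0,\varepsilon)$ has norm and Lipschitz constant $O(\varepsilon)$ on bounded sets of $W$, and
\[
\mathcal N_2[W](\alpha)=\frac12\sum_e\int_\R(W1_e)(x)(W1_e)(x+\alpha)\ud x+\frac14\sum_{i,i'}|\mS_{\infty,ii'}|^2\int_0^\alpha W_i(x)W_{i'}(\alpha-x)\ud x .
\]
Indeed, the term $n=1$ is $\equiv\sum_i\mS_{ii}(\kappa)\hat W_i$, and $\kappa^k\mS_{ii}(\kappa)-w_i$ lies in the ideal and has norm $O(\varepsilon)$. Each term with $n\ge k+2$ carries the factor $\kappa^{-k}$ and at least one further factor $\kappa^{-1}$. All these contributions are put into $\mathcal N$. Being multilinear in $W$, they obey Lipschitz bounds of the same order as their norms.

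There remains the term $n=2$ when $k=1$, which is
\[
-\frac1{4\kappa}\iint W(x)W(y)\,\bigl(2\kappa g(x,y)\bigr)\bigl(2\kappa g(y,x)\bigr)\ud x\ud y .
\]
Replacing $\mS(\kappa)$ by $\mS_\infty$ in it changes only $\mathcal N$. Since the diagonal of $\mS_\infty$ vanishes, the product of the two kernels then becomes
\[
\equiv\delta_{ee'}\ue^{-2\kappa|x-y|}+\sum_{i,i'}|\mS_{\infty,ii'}|^2\ue^{-2\kappa(x_i+y_{i'})};
\]
every other non-zero cross term contains a factor $\ue^{-\kappa l_e}$. This gives $\mathcal N_2$ and proves \eqref{amp}. The function $\mathcal N[W]$ is real, because $F_W-F_0$ is real for real $\kappa$.

Let $\varpi(W)$ be the supremum of $\int_I|W|$ over intervals $I$ of length at most $\varepsilon$ in the edges. By Fubini's theorem,
\begin{equation}\label{N2}
\|\mathcal N_2[W]-\mathcal N_2[W']\|_{L^1(0,\varepsilon)}\le C\bigl(\varpi(W)+\varpi(W')\bigr)\|W-W'\|_1 .
\end{equation}
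Fix a bounded function $\phi\ge0$ of integral $1$, supported in $(r/2,r)$ at the end $j$. For real $f\in L^1(0,\varepsilon)$ with $\|f\|_1\le b\le1$, define $V[f]$ as follows. Replace $V_j$ by $f$ on $(0,\varepsilon)$, and then subtract the multiple of $\phi$ that makes the total integral zero. These potentials form a bounded set, $\|V[f]-V[f']\|_1\le2\|f-f'\|_1$, and $\varpi(V[f])\le\|f\|_1+o(1)$ as $\varepsilon\to0$. Consider the map
\[
f\longmapsto-\frac1{w_j}\Bigl(\sum_{i\ne j}w_iV_i+\mathcal N[V[f]]-k\,\mathcal N_2[V[f]]\Bigr)\in L^1(0,\varepsilon).
\]
By \eqref{N2} its Lipschitz constant is at most $Cb+o(1)$, and its value at $f=0$ has norm $o(1)$. Choosing first $b$ and then $\varepsilon$ small, we obtain a contraction of the ball $\|f\|_1\le b$ into itself. Let $f$ be its fixed point and $\tilde V=V[f]$.

By \eqref{amp}, $2\kappa(F_{\tilde V}-F_0)$ is the Laplace transform of a measure $\nu$ supported in $[\varepsilon,\infty)$. Proposition~\ref{heatF} and \eqref{table} give
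\[
Z_{\tilde V}(t)-Z_0(t)=-\sqrt{\frac t{4\pi}}\int_{[\varepsilon,\infty)}\ue^{-\alpha^2/t}\ud\nu(\alpha).
\]
Since $\int\ue^{-2\alpha/\varepsilon}\ud|\nu|<\infty$, this is $O(\ue^{-\varepsilon^2/t})$.
\end{proof}

The potential $\tilde V$ satisfies (E$_s$) for every $s$, with $p_j=0$ and $I_n=0$, although away from one edge end it is an arbitrary integrable function. Under the hypothesis of (i), a single heat-trace expansion therefore implies no interior regularity at all. For a $\delta$-coupling at a vertex of degree $d$ one has $\mS_{\infty,jj}=2/d-1$, and $L_{jj}\neq0$ unless the coupling constant vanishes. Among connected graphs with such couplings, (i) thus applies to all except the free circle and the free line. When both diagonals vanish we have removed (T$_s$) only for $s\le0$, and we do not know the sharp statement without it for $s>0$.

\end{document}
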